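\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Exact divergence of the localization lengths in honeycomb and square strips with off-diagonal disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider purely off-diagonal disorder on honeycomb and square lattice strips that consist of $M$ zigzag chains and have open edges. For every $M$, and every hopping distribution with a bounded density and finite $v=\mathrm{Var}\ln|t|$, we prove that the $j$th smallest positive Lyapunov exponent is asymptotic to $jv/\ln(1/|E|)$ at the band center. The transfer-matrix localization length therefore diverges as $\ln(1/|E|)/v$, with an amplitude that depends neither on the width nor on the lattice. We also obtain the amplitude of the Dyson singularity, and show that these strips admit no uniform one-parameter scaling with a power law. The bulk localization length, for which $M\to\infty$ is taken first, is not determined here.
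\end{abstract}

\section{Introduction}

According to the scaling theory of Anderson localization \cite{And,AALR}, non-interacting electrons in a generic disordered 1D or 2D system are localized at all energies. Off-diagonal disorder on a bipartite lattice is the best-known exception. It preserves a chiral symmetry, and the localization length diverges at the band center $E=0$ \cite{Gade}. The laws proposed for this divergence in 2D are
\begin{equation}\label{laws}
\xi(E)\propto |E|^{-\nu}\qquad\text{and}\qquad \ln\xi(E)\propto\left(\ln 1/|E|\right)^{a},
\end{equation}
with $a=1/2$ \cite{Gade,FC} or $a=2/3$ \cite{MDH}. Eilmes and R\"omer \cite{ER} computed the localization lengths $\lambda_M(E)$ of periodic square and honeycomb strips of width $M$ and collapsed them onto a curve $\lambda_M/M=f(\xi/M)$. They obtained power laws with $\nu$ between $0.2$ and $0.6$, depending on the disorder, and few signs of a crossover. Later numerical work favors logarithmic scaling \cite{MS}. All these results rest on fits or on non-rigorous field theory.

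For a single chain, the law $\lambda_1\sim\ln(1/|E|)/\mathrm{Var}\ln|t|$ goes back to Refs.~\cite{Dyson,TC} and was proved in Ref.~\cite{DSS}; see Ref.~\cite{CGGH} for the related Ising chain. For generic coupled chains, Fokker--Planck theory predicts one critical channel if $M$ is odd and none if $M$ is even \cite{BMSA}. Honeycomb strips with zigzag edges behave differently. Their zero-energy states are anomalously localized at every width \cite{LA}. Kasturirangan, Kamenev and Burnell \cite{KKB} identified them as multicritical and found numerically a divergence of the same type as in one chain. We know of no proof of this for $M>1$, and of no earlier determination of the $M$ Lyapunov exponents near $E=0$.

In this paper we determine all of them, with exact amplitudes and for arbitrary width. The result covers every distribution used in Ref.~\cite{ER}, at any disorder strength. Our honeycomb strip is the one studied there, with the bonds that close the periodic boundary removed. This change matters, and we do not decide between the laws (\ref{laws}) for the bulk. The proof first reduces the problem to Brownian last-passage percolation on a ring. We then solve that problem by a Gaussian integration by parts.

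\section{The Hamiltonian, the hopping distributions and the transfer matrices}

The Hamiltonian is $H=\sum_{\langle ij\rangle}t_{ij}\left(|i\rangle\langle j|+|j\rangle\langle i|\right)$ on the sites $(n,m)$ with $n\in\mathbb Z$ and $1\le m\le M$. We call $n$ the slice and $m$ the chain. A \emph{chain hopping} $t_{n,m}$ joins $(n,m)$ to $(n+1,m)$. Chains $m$ and $m+1$, for $m<M$, are joined by \emph{rungs}:
\begin{itemize}
\item On the honeycomb (brick-layer) lattice, the $A$ sites are those with $n+m$ even. Each has a rung to $(n,m+1)$.
\item On the square lattice cut along a diagonal, the $A$ sites are those with $n$ even. Each has rungs to $(n\pm1,m+1)$.
\end{itemize}
The remaining sites are $B$ sites.

All hoppings are real and independent. The chain hoppings have a common law, and so do the rungs. We assume that both laws have a bounded density and satisfy $\Ex\ln^2|t|<\infty$. We put
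\[
v=\mathrm{Var}\ln|t_{n,m}|,\qquad u=\ln(1/|E|).
\]
Constants $C,c>0$ may depend on $M$ and on the two laws.

Let $\mathsf t_n$ be the matrix of hoppings from slice $n$ to slice $n+1$, and $H_n^\perp$ the Hamiltonian within slice $n$. The vector $(\psi_n,\mathsf t_{n-1}^T\psi_{n-1})$ is advanced by the symplectic matrix
\begin{equation}
T_n=\begin{pmatrix}\mathsf t_n^{-1}(E-H_n^\perp)&-\mathsf t_n^{-1}\\ \mathsf t_n^T&0\end{pmatrix}.
\end{equation}
Its Lyapunov exponents per slice are $\pm\gamma_k$, with $\gamma_1\ge\dots\ge\gamma_M\ge0$ and
\begin{equation}\label{Gamma}
\Gamma_k:=\gamma_1+\dots+\gamma_k=\lim_{n\to\infty}\frac1n\,\Ex\ln\|\wedge^k(T_n\cdots T_1)\| .
\end{equation}
The limit is also the infimum over even $n$. The localization length is $\lambda_M=1/\gamma_M$.

It is useful to sort the components by sublattice. Write the two components on chain $m$ as $(a_m,b_m)$ at an $A$ site and as $(-b_m,a_m)$ at a $B$ site. On both lattices, substitution gives
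\begin{equation}\label{factor}
T_n=D_nV_nQ_n ,
\end{equation}
with the following factors.
\begin{itemize}
\item $Q_n$ maps $b_m\mapsto b_m-Ea_m$ at $A$ sites and $a_m\mapsto a_m+Eb_m$ at $B$ sites.
\item $V_n$ is a product of one factor $1+\rho\,e_m$ for each rung $r$ that enters $T_n$. This factor maps $a_{m+1}\mapsto a_{m+1}+\rho a_m$ and $b_m\mapsto b_m-\rho b_{m+1}$. On the honeycomb lattice $\rho=r$. On the square lattice $\rho=\pm r/t$, where $t$ is a chain hopping of the same slice.
\item $D_n$ multiplies $a_m$ by $d_{n,m}$ and $b_m$ by $1/d_{n,m}$. Here $d_{n,m}=t_{n,m}$ at $A$ sites and $d_{n,m}=-1/t_{n,m}$ at $B$ sites.
\end{itemize}

Finally let $\bar\imath=2M+1-i$, and use the coordinates $y_m=a_m$ and $y_{\bar m}=(-1)^{M-m}b_m$. Then $e_m$ has unit entries for the steps $m\to m+1$ and $\bar m-1\to\bar m$. Let $e_M$ and $e_0$ be the matrix units for the steps $M\to M+1$ and $2M\to1$. The matrices $e_1,\dots,e_M$ are simple root vectors of $\mathfrak{sp}_{2M}$ and $e_0$ is the lowest root vector, so together they generate this Lie algebra.

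\section{Singularities at the band center}

At $E=0$ the matrices (\ref{factor}) are triangular in the coordinates $y$, and all Lyapunov exponents vanish. Our main result describes how they open up.

\begin{theorem}\label{main}
On either lattice, for every $M\ge1$ and $1\le k\le M$,
\[
\lim_{E\to0}\gamma_k(E)\ln(1/|E|)=(M+1-k)\,v ,
\]
where $E\neq0$ may be real or complex. In particular,
\begin{equation}\label{lambda}
\lambda_M(E)=(1+o(1))\,\frac{\ln(1/|E|)}{v}.
\end{equation}
\end{theorem}

Table~\ref{tab} lists the amplitudes for the distributions of Ref.~\cite{ER}. We note two consequences before turning to the proof.

\begin{table}[htb]
\centering
\caption{Exact amplitudes, valid for both lattices and all widths.}\label{tab}
\begin{tabular}{l|c|c}
distribution & $v$ & $\lim\lambda_M/\ln(1/|E|)$\\ \hline
box centered at $0$ & $1$ & $1$\\
Gaussian centered at $0$ & $\pi^2/8$ & $8/\pi^2$\\
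$\ln t$ uniform with width $w$ & $w^2/12$ & $12/w^2$
\end{tabular}
\end{table}

\subsection{The density of states}

\begin{corollary}
Suppose in addition that all $|t_{ij}|$ are bounded above and below, as for the $\ln t$ distribution. Then the number of states per slice in $(0,E]$ is
\[
N(E)=(1+o(1))\,\frac{M(M+1)\,v}{4\ln^2E},\qquad E\downarrow0 .
\]
\end{corollary}

\begin{proof}
Let $\mathcal N$ be the density of states measure per slice, which is symmetric. The Thouless formula for ergodic block Jacobi matrices \cite{CS} states that $\Gamma_M(E)=\int\ln|E-x|\,d\mathcal N(x)-M\,\Ex\ln|t_{n,m}|$. Hence $\Gamma_M(ie^{-u})$ is convex in $u$, and its asymptotic form $M(M+1)v/2u$ may be differentiated:
\[
\int\frac{d\mathcal N(x)}{1+x^2e^{2u}}\sim\frac{M(M+1)v}{2u^2}.
\]
Using this at $(1\pm\delta)u$ bounds $2N(e^{-u})$ from both sides. Now let $\delta\to0$.
\end{proof}

\subsection{Failure of uniform one-parameter scaling}

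\begin{corollary}
Let $\xi(E)$ be continuous with $\ln\xi\sim cu^a$ for some $a>0$. This includes both laws in (\ref{laws}). Then there are no function $f$ and constant $B$ such that $B^{-1}f(\xi/M)\le\lambda_M/M\le Bf(\xi/M)$ holds for every large $M$ and all sufficiently small $E>0$.
\end{corollary}

\begin{proof}
Take two widths $M,M'$ and choose energies with $\xi(E)/M=\xi(E')/M'\to\infty$. Then $u/u'\to1$. By (\ref{lambda}), the ratio of $\lambda_M(E)/M$ to $\lambda_{M'}(E')/M'$ tends to $M'/M$. This exceeds $B^2$ for a suitable $M'$.
\end{proof}

\section{Reduction to a last-passage problem}

\subsection{Particles on a ring}

Arrange the indices $1,\dots,2M$ on a ring and call them lines. Let $W_1,\dots,W_M$ be continuous functions of time, and put $W_{\bar m}=-W_m$. A \emph{state} is a set $I$ of $k$ occupied lines. The states label the basis vectors $|I\rangle$ of $\wedge^k\mathbb C^{2M}$. A \emph{move} takes one particle to the next line, which must be empty. The moves $M\to M+1$ and $2M\to1$ are called \emph{tolls}.

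A \emph{history} on $[0,s]$ is an initial state followed by finitely many moves at nondecreasing times. Its \emph{gain} is the sum, over all lines $i$, of the increments of $W_i$ while $i$ is occupied. Let $J$ be its number of tolls, and define for $\theta>0$
\[
L_k(s,\theta)=L_k(s,\theta;W)=\sup_{\text{histories}}(\text{gain}-\theta J).
\]

Each particle passes the two tolls alternately, so a history has at most $C(J+1)$ moves. Any state can be turned into any other instantly with at most $C$ tolls. Prescribing the first and last state therefore lowers $L_k$ by at most $C\theta$. Mirror-image states have opposite gains, so $L_k\ge0$.

Suppose that $[0,s]$ is cut into $K$ pieces, on each of which every $W_m$ oscillates by at most $\delta$. Then $|\text{gain}|\le C\delta(K+J)$. For $\delta\le\theta/2C$, only histories with $J\le K$ matter, and
\begin{equation}\label{osc}
0\le L_k\le C\delta K .
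\end{equation}
In particular, $L_k$ is continuous in $\theta$ and, for the supremum norm, in $W$.

Now let $W$ be a standard Brownian motion. Let $K_l$ be the least number of pieces needed for $[l,l+1]$, with the $\delta$ that belongs to $\theta=1/2$. The $K_l$ are i.i.d.\ and have all moments. Since $L_k$ is subadditive in the time interval, Kingman's theorem and Brownian scaling give constants $\ell_k$ with
\begin{equation}\label{King}
L_k(s,\theta)/s\to\ell_k/\theta\qquad\text{almost surely and in }L^1 .
\end{equation}
Clearly $\ell_0=0$. Exchanging particles with holes and reflecting $i\mapsto\bar\imath$ gives $\ell_{2M-k}=\ell_k$. Moreover $\ell_k>0$ for $0<k<2M$. Indeed, choosing the best constant state on consecutive intervals of length $s$ gains at least $c\sqrt s$ per interval on average, at a cost of at most $C$.

Theorem~\ref{main} follows from two statements.

\begin{proposition}\label{P1}
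For $1\le k\le M$, $u\,\Gamma_k(E)\to v\ell_k$ as $E\to0$.
\end{proposition}

\begin{proposition}\label{P2}
For $1\le k\le M$, $2\ell_k-\ell_{k-1}-\ell_{k+1}=\beta_k$, where $\beta_k=1$ for $k<M$ and $\beta_M=2$.
\end{proposition}

Since $\ell_{M+1}=\ell_{M-1}$, Proposition~\ref{P2} gives $\ell_M-\ell_{M-1}=1$, and then $\ell_k-\ell_{k-1}=M+1-k$. The rest of this section proves Proposition~\ref{P1}.

\subsection{The upper bound}

Fix $S>0$, let $n=2\lfloor Su^2/2\rfloor$, and put $\cT=\wedge^k(T_n\cdots T_1)$. Define
\[
W^E_m(j/u^2)=u^{-1}\sum_{i\le j}\ln|d_{i,m}|
\]
and interpolate linearly. The means cancel in pairs, so $W^E$ converges in law to $\sqrt v\,W$ by Donsker's theorem. Let $\rho_*$ be the largest value of $|t|^{\pm1}$ over all hoppings of the block. Our moment assumption gives $\ln\rho_*=o(u)$ in probability and $\Ex\ln^2\rho_*\le Cn$.

Write $V_j$ and $Q_j$ as products of elementary matrices and expand $\cT$. Each elementary matrix either does nothing or displaces one particle. Those in $V_j$ make moves that are not tolls. Those in $Q_j$ make a jump $i\to\bar\imath$, with a factor $\pm E$. The same change of state is obtained by shifting the particles along the forward arc from $i$ to $\bar\imath$, the leading one first. This uses each step of the arc once, hence exactly one toll.

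Every term of order $E^J$ thus corresponds to a history with $J$ tolls. Its modulus is at most $|E|^J\rho_*^{C(J+1)}e^{u\,\text{gain}}$, and there are at most $(Cn)^{C(J+1)}$ such terms. Fix $0<\delta<1$. With probability tending to one, we have for all $J_0\ge0$
\begin{equation}\label{tail}
\sum_{J\ge J_0}|\text{terms}|\le\exp\Big\{u\big[L_k(n/u^2,1-\delta;W^E)+\delta-\delta J_0/2\big]\Big\}.
\end{equation}
On the same event, this bound holds for all shorter initial blocks.

To take expectations we need uniform integrability. By (\ref{osc}) and (\ref{tail}) there is $S_0>0$ with the following property for small $E$: with probability at least $1/2$, all partial products over at most $S_0u^2$ slices have norm at most $e^u$. Cut the block at the first even slice at which the norm of the product since the previous cut exceeds $e^u$, and repeat. The number of pieces has an exponential tail, uniformly in $E$. Each piece has log-norm at most $u+C(1+\ln\rho_*)$. So the nonnegative variable $u^{-1}\ln\|\cT\|$ is bounded in $L^{3/2}$.

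Now (\ref{Gamma}) and (\ref{tail}), with $J_0=0$ and $\delta\to0$, give
\[
\limsup_{E\to0}u\Gamma_k\le S^{-1}\,\Ex L_k(S,1;\sqrt v\,W).
\]
The right-hand side tends to $v\ell_k$ as $S\to\infty$.

\subsection{Control of cancellations}

The terms in the expansion have varying signs. Two lemmas show that this does not affect the growth rate. The first is an elementary anti-concentration bound.

\begin{lemma}\label{anti}
Let $P$ be a complex polynomial of degree at most $\Delta$ in $N$ of the hoppings $x=(x_1,\dots,x_N)$, and let $\|P\|$ be the largest modulus of a coefficient. For $B\ge1$, outside an event of probability at most $C_\Delta N^{\Delta+1}/B$,
\[
|P(x)|\ge\|P\|\,\big[(N+1)B(1+\max_i|x_i|)\big]^{-\Delta}.
\]
In particular, $\Ex\ln|P|\ge\ln\|P\|-C_{N,\Delta}$.
\end{lemma}

\begin{proof}
If $|\partial_iP|>B|P|$, then $x_i$ lies within $\Delta/B$ of one of the at most $\Delta$ roots of $P$ in this variable. That has probability at most $C\Delta^2/B$. Apply the same argument to all derivatives of $P$. Outside the union of these events, $|\partial^\alpha P(x)|\le B^{|\alpha|}|P(x)|$ for every multi-index $\alpha$. Taylor expansion about $x$ then bounds all coefficients of $P$. Integrating the tail bound gives the last statement.
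\end{proof}

Negative powers of a bounded number of variables can be cleared by multiplying by a monomial. This costs only a bounded power of $\rho_*$.

The second lemma exhibits coefficients that are free of cancellations. The \emph{weight} of a state $I$ is the vector with components $\mu_m=1_{m\in I}-1_{\bar m\in I}$. Let $\Pi_\mu$ project onto the states of weight $\mu$. The matrices $e_i$ act on $\wedge^k$ by moving one particle. Their nonzero entries are $1$, except that those of $e_0$ are $(-1)^{k-1}$.

Cut a block into $K$ segments. Regard as variables all rungs and the chain hoppings in the last slice of each segment, and fix the other hoppings. Let $g_l$ be the product over segment $l$ with all rungs set to zero and the last factor $D$ omitted. It has one $2\times2$ block of determinant one for each chain:
\begin{equation}\label{block}
\begin{pmatrix}\Theta&0\\0&\Theta^{-1}\end{pmatrix}
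\left[\begin{pmatrix}1&E\sum_{i\in B}\Theta_i^{-2}\\-E\sum_{i\in A}\Theta_i^{2}&1\end{pmatrix}+\dots\right].
\end{equation}
Here $\Theta_i$ is the product of the factors $d$ that precede site $i$ in the segment, and $\Theta$ is the last $\Theta_i$. The omitted terms are sums of products of two or more factors $\pm E\Theta_i^{\pm2}$, an even number on the diagonal and an odd number off it. The displayed sums have positive terms.

Choose letters $f_1,\dots,f_K\in\{1,e_0,\dots,e_M\}$ with $f_K=1$. If $f_l=e_m$ with $0<m<M$, we require the last slice of segment $l$ to contain a rung between chains $m$ and $m+1$. This is achieved by shifting the cut by at most one slice.

\begin{lemma}\label{coef}
Suppose that $f_K\cdots f_1\Pi_\mu\ne0$. Then one coefficient of the Laurent polynomial $\cT\Pi_\mu$ equals
\[
\pm\,\alpha_1\cdots\alpha_K\,f_K\cdots f_1\Pi_\mu .
\]
The number $\alpha_l$ is a product of one entry of (\ref{block}) for each chain that is singly occupied at the start of segment $l$. A chain on which $f_l$ makes a toll contributes the corresponding off-diagonal entry. Every other such chain contributes the diagonal entry of its occupied line.
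\end{lemma}

\begin{proof}
Let $\mu^0=\mu,\mu^1,\dots,\mu^K$ be the weights produced by the letters. We have $\wedge^kD=\sum_{\mu'}\prod_md_m^{\mu'_m}\,\Pi_{\mu'}$. Selecting the powers $\mu^l$ in the last slice of segment $l$ therefore replaces its factor $D$ by $\Pi_{\mu^l}$. Select the first power of $\rho$ for each required rung, and the zeroth power for all other rungs.

Segment $l$ then contributes $f_l\Pi_{\mu^{l-1}}g_l\Pi_{\mu^{l-1}}$ if $f_l$ is not a toll, and $\Pi_{\mu^l}g_l\Pi_{\mu^{l-1}}$ if it is. The matrix $g_l$ acts chain by chain, and it acts trivially on empty and on doubly occupied chains. Both expressions therefore equal $\alpha_lf_l\Pi_{\mu^{l-1}}$.
\end{proof}

\subsection{The lower bound}

\emph{One block.} Fix a history $\pi$ whose moves occur at distinct times in $(0,S)$, and fix $0<\delta<1/4$. Cut the block into $K$ nearly equal segments. For large $K$, each segment contains at most one move of $\pi$ and the last contains none. Moreover, for small $E$ and with probability at least $1-\delta$, every $W_m^E$ oscillates by at most $\delta$ on each segment.

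Take the letters from $\pi$, and let $\mu$ be its initial weight. Then $f_K\cdots f_1\Pi_\mu$ has an entry of modulus at least one, because each letter has entries of a single sign. Since $\Theta_i^{\pm2}\le e^{2\delta u}$, each displayed entry in (\ref{block}) dominates the sum of the moduli of its corrections. By Lemma~\ref{coef}, an entry of $\cT$ has a coefficient of modulus at least
\[
\exp\Big\{u\big[\text{gain}(\pi;W^E)-J(\pi)-C_\pi\delta-o(1)\big]\Big\}.
\]
Only the segments that contain a move contribute to the error $C_\pi\delta$, so $C_\pi$ does not depend on $K$.

This coefficient is dominated by its term of order $E^{J(\pi)}$. The bound therefore persists if we discard all terms of order $J\ge J_0$, for any $J_0>J(\pi)$. The truncated entry has bounded degree in at most $Cn$ variables. By Lemma~\ref{anti} with $B=e^{\sqrt u}$, its value is, with probability tending to one, at least $e^{-o(u)}$ times its largest coefficient. By (\ref{tail}), used with $1/2$ in place of $\delta$, the discarded terms are negligible with probability at least $1-\delta$ if $J_0$ is large. As $\delta$ is arbitrary,
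\[
u^{-1}\ln\|\cT\|\ge\text{gain}(\pi;W^E)-J(\pi)-o(1)\qquad\text{in probability}.
\]
The supremum $L_k$ may be taken over a countable family of such histories. Apply Fatou's lemma to finite subfamilies, using $\ln\|\cT\|\ge0$, and then enlarge them. This gives
\begin{equation}\label{low}
\liminf_{E\to0}u^{-1}\,\Ex\ln\|\cT\|\ge\Ex L_k(S,1;\sqrt v\,W).
\end{equation}

\emph{Joining blocks.} Let $\mathcal V\subset\wedge^k$ be the irreducible representation of the symplectic group generated by $|\{1,\dots,k\}\rangle$. By the Cartan decomposition, a symplectic matrix has the same norm on $\mathcal V$ as on $\wedge^k$. By Burnside's theorem, the words $f_K\cdots f_1\Pi_\mu$ of some fixed length $K$ span $\mathrm{End}\,\mathcal V$.

Let $\mathcal G$ be the product over $4K$ slices. Apply Lemma~\ref{coef} to it with the fixed hoppings set to one. By (\ref{block}), $|\alpha_l|\ge c|E|$ for small $E$. Hence, for any $X,X'\in\mathrm{End}\,\mathcal V$, some entry of $X\mathcal GX'$ has a coefficient of modulus at least $c|E|^K\|X\|\|X'\|$ as a Laurent polynomial in all hoppings of $\mathcal G$. Lemma~\ref{anti} gives
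\[
\Ex\ln\|X\mathcal GX'\|\ge\ln\|X\|+\ln\|X'\|-Cu .
\]
Dividing the strip alternately into blocks of $n$ and $4K$ slices, we obtain
\[
\Gamma_k\ge\frac{\Ex\ln\|\cT\|-Cu}{n+4K}.
\]
Use (\ref{low}) and let $S\to\infty$. This proves Proposition~\ref{P1}. \qed

\section{Exact values of the growth rates}

\subsection{An auxiliary eigenvalue problem}

From now on $W$ is a two-sided standard Brownian motion and $u\ge1$ is a free parameter. Consider
\begin{equation}\label{ode}
\dot y_i=u\dot W_i\,y_i+y_{i-1},\qquad 1\le i\le2M,\qquad y_0=zy_{2M}.
\end{equation}
This means that the functions $e^{-uW_i}y_i$ solve an ordinary linear system with coefficients $e^{u(W_{i-1}-W_i)}$, the indices being cyclic. Let $Y(s)$ be the fundamental matrix. It has determinant one.

Each minor $Y_{I'I}$ of size $k$ is a sum over sequences of moves from $I$ to $I'$. A sequence contributes the integral of $e^{u\,\text{gain}}$ over its ordered times, with a factor $(-1)^{k-1}z$ for each move $2M\to1$. These are polymer partition functions of O'Connell--Yor type \cite{OY}. If $|z|=e^{-2\theta u}$, the expansion gives
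\begin{equation}\label{up}
\ln\|\wedge^kY(s)\|\le uL_k(s,\theta)+C(\theta u+s+1).
\end{equation}
If in addition $(-1)^{k-1}z>0$, all minors of size $k$ are positive. Restricting the integral to a neighborhood of a nearly optimal history then gives
\begin{equation}\label{down}
\liminf_{u\to\infty}u^{-1}\ln Y_{II}(s)\ge L_k(s,\theta)-C\theta .
\end{equation}

Let $I$ be an arc of $k$ consecutive lines, with $0<k<2M$. Impose the boundary conditions
\begin{equation}\label{bc}
y_i(0)=0\quad(i\notin I),\qquad y_i(s)=0\quad(i\in I).
\end{equation}
Integrate each equation from the end at which $y_i$ vanishes. This gives $y_{2M}=(-1)^kz\,\cK y_{2M}$, where $\cK$ is a product of $k$ backward and $2M-k$ forward integrations with positive weights.

We use the theorem of Kellogg and Gantmacher \cite{GK}. It applies to a continuous kernel, with a positive weight, whose minors are nonnegative and whose principal minors at interior points are positive. It states that there are infinitely many nonzero eigenvalues, all positive and algebraically simple. A minor of a single integration kernel is one for interlacing points and zero otherwise. Since both directions of integration occur, the Cauchy--Binet formula shows that $\cK$ satisfies the hypotheses. The eigenvalues of our problem are therefore
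\[
z=(-1)^ke^{-U_j},\qquad U_1>U_2>\cdots .
\]

At such a value of $z$, all minors of sizes $k\pm1$ are positive. By Cramer's rule, every component of $y(0)$ and $y(s)$ that is not fixed by (\ref{bc}) is nonzero. Let $\eta$ solve the adjoint problem
\[
\dot\eta_i=-u\dot W_i\eta_i-\eta_{i+1},\quad\eta_{2M+1}=z\eta_1,\quad
\eta_i(0)=0\ (i\in I),\quad\eta_i(s)=0\ (i\notin I).
\]
The vector $\eta(s)$ is the left null vector of the $I\times I$ block of $Y(s)$, so its components in $I$ are also nonzero. Put $p_i=\eta_iy_i$ and $c_i=\eta_{i+1}y_i$. Then $\dot p_i=c_{i-1}-c_i$, and $p_i$ vanishes at both ends. Hence all the integrals $\int_0^sc_i$ are equal. They are nonzero, because they pair the left and right eigenfunctions of a simple eigenvalue of $\cK$. We normalize them to one.

The variation of the minor $Y_{II}(s)$ is a nonzero multiple of $\eta(s)\cdot\delta y(s)$, taken at fixed $y(0)$. Differentiating $\eta\cdot\delta y$ in time gives
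\[
\eta(s)\cdot\delta y(s)=u\sum_i\int p_i\,d\,\delta W_i-\delta U .
\]
So the zeros of $Y_{II}$ in $z$ are simple, and
\begin{equation}\label{grad}
\delta U_j=u\sum_{m\le M}\int q_m\,d\,\delta W_m,\qquad q_m=p_m-p_{\bar m}.
\end{equation}
In the same way, $\partial_sU_j=c_{i-1}(s)\neq0$, where $i$ is the first line of the arc. Since $U_j\to-\infty$ as $s\to0$, it follows that $U_j$ increases with $s$.

We need two bounds. First, $e^{U_1+\dots+U_j}$ is the spectral radius of the positive operator $\wedge^j\cK$, which is monotone in the weights. So $U_j$ is Lipschitz in $W$ for the supremum norm. By (\ref{grad}),
\begin{equation}\label{BV}
\sup|q|\le\int|\dot q|\le C_{j,u}.
\end{equation}
Second, fix $j$, $u$ and $s$. On each set $\{\sup|W|\le R\}$, the eigenvalue, the normalized products $p_i$ and $c_i$, the logarithms of ratios of nonzero boundary values of $y$, and the derivatives of these logarithms with respect to $W$ are bounded. Indeed, the weights then lie in a weak-$*$ compact set of measurable functions bounded above and below. The solutions depend continuously on the weights in this topology, and simplicity and positivity of the minors hold on the whole compact set.

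\subsection{An exact identity}

Fix $1\le k\le M$. We use the arc $I=\{1,\dots,k\}$ and its complement $I^c$. For the $j$th eigenfunction of each problem, put
\[
\kappa_j^I=\ln\left|\frac{y_{k+1}(s)}{y_k(0)}\right|,\qquad
\kappa_j^{I^c}=\ln\left|\frac{y_k(s)}{y_{k+1}(0)}\right| .
\]
The next lemma is the analogue for (\ref{ode}) of a classical fact: eigenvalues and logarithmic norming constants are conjugate variables \cite{FM}. Its proof is an infinitesimal Darboux transformation.

\begin{lemma}\label{Darboux}
For the arc $I$, the variation $\delta W_m=q_m$ gives $\delta U_j=0$ and $\delta\kappa_j=-u\beta_k$.
\end{lemma}

\begin{proof}
Let $y'$ and $\eta'$ solve (\ref{ode}) and the adjoint equation at the same $z$, and suppose that $\eta_i'(0)y_i(0)=0$ for all $i$. Put $\omega_i(x)=\int_0^x\eta'_{i+1}y_i$. Then $\omega_{i-1}-\omega_i=\eta_i'y_i$. The functions $\zeta_i=-y_i'\omega_i$ therefore satisfy
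\[
\dot\zeta_i-u\dot W_i\zeta_i-\zeta_{i-1}=(\eta_i'y'_{i-1}-\eta'_{i+1}y'_i)\,y_i=y_i\,\frac{d}{dx}(\eta_i'y_i').
\]
So $u\zeta$ is the variation of $y$, at fixed $z$ and $y(0)$, under $\delta W_i=\eta_i'y_i'$.

Our variation is $\delta W_i=p_i-p_{\bar\imath}$ for all $1\le i\le2M$. It is the sum of two such contributions. The choice $(y',\eta')=(y,\eta)$ produces $p_i$ and gives $\zeta(s)=-y(s)$. The mirrored choice
\[
y_i'=(-1)^i\eta_{\bar\imath},\qquad\eta_i'=(-1)^{i+1}y_{\bar\imath}
\]
produces $-p_{\bar\imath}$. It is admissible because $i$ and $\bar\imath$ cannot both lie in $I$.

If $k<M$, then $y_i'(s)=0$ for $i\le k+1$, so the mirrored contribution does not change these components. If $k=M$, the mirrored pair satisfies the same boundary conditions as $(y,\eta)$. It also has the same normalization, since $\eta'_{i+1}y'_i=c_{\bar\imath-1}$. It therefore gives $\zeta(s)=-y(s)$ a second time. In both cases (\ref{bc}) is preserved at fixed $z$, and $\delta y_{k+1}(s)=-u\beta_ky_{k+1}(s)$.
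\end{proof}

\begin{lemma}\label{identity}
For smooth, compactly supported $\varphi\ge0$ and every $S>0$,
\begin{equation}\label{KMS}
\beta_ku^2\int_0^S\Ex\sum_j\varphi(U_j^I)\,ds
=\sum_{I'=I,I^c}\int_0^S\Ex\sum_j\varphi(U_j^{I'})\,\kappa_j^{I'}\,\partial_sU_j^{I'}\,ds .
\end{equation}
\end{lemma}

For a single channel with a white-noise potential, a related formula connecting the Lyapunov exponent to the density of states can be read off from Halperin's solution \cite{Hal}.

\begin{proof}
Let $\nabla F$ be the Malliavin derivative, defined by $\delta F=\int\nabla F\cdot d\,\delta W$. Let $F_h$ denote $F$ evaluated on $W(h+\cdot)-W(h)$. Suppose that $F$, $G$, $\nabla F$, $\nabla G$ and the time derivative $\partial_x\nabla F$ are square integrable. Then
\begin{equation}\label{shift}
\Ex[G(F_h-F)]=-\int_0^h\Ex\,\langle\nabla G,\partial_x\nabla F_{h'}\rangle\,dh' .
\end{equation}
To see this, take multiple Wiener integrals of order $r$ with symmetric kernels $f$ and $g$. The $h$-derivatives of both sides equal $-r\cdot r!\,\langle g,\partial_1f(\cdot-h)\rangle$. The general case follows from the chaos expansion and the Cauchy--Schwarz inequality.

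Fix $j$ and $s$, and work with the arc $I$. Let $F$ be $U_j$ evaluated on a mollification of $W$. By (\ref{grad}) and (\ref{BV}), it satisfies the hypotheses; here $q$ is extended by zero outside $[0,s]$. Let
\[
G=\chi\Big(\sup_{[-1,s+1]}|W|/R\Big)\,\varphi(U_j)\,\kappa_j ,
\]
where $\chi$ is a smooth, compactly supported cutoff equal to one near zero. This $G$ is Lipschitz. On its support, the bounds of the previous subsection allow us to remove the mollification in (\ref{shift}) and to differentiate at $h=0$.

On the left we obtain $\Ex[G(\sigma_+-\sigma_-)]$, where $\sigma_+$ and $\sigma_-$ are the rates at which $U_j$ grows when the interval is extended to the right and to the left. On the right we obtain minus the mean derivative of $G$ in the direction $\delta W=uq$. By Lemma~\ref{Darboux} and (\ref{BV}),
\[
\Ex\big[\chi\,\varphi(U_j)\kappa_j(\sigma_+-\sigma_-)\big]
=\beta_ku^2\,\Ex[\chi\,\varphi(U_j)]+O\big(R^{-1}\Ex|\varphi(U_j)\kappa_j|\big).
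\]

The reflection $y_i(x)\mapsto(-1)^iy_i(s-x)$ preserves the form of (\ref{ode}) and the law of the noise. It exchanges $I$ with $I^c$, turns $\sigma_-$ into $\sigma_+$, and turns $\kappa_j^I$ into $-\kappa_j^{I^c}$. Integrating over $s$, letting $R\to\infty$ and summing over $j$ therefore gives (\ref{KMS}).

These last steps are justified by dominated convergence. On the support of $\varphi$, both $|\kappa_j|$ and the number of eigenvalues are bounded for $s\le S$ by random variables with all moments. This follows from (\ref{count}) and (\ref{kappa}) below, which do not use the lemma. Moreover, $\partial_sU_j\,ds=dU_j$ and $U_j$ is monotone in $s$.
\end{proof}

\subsection{Evaluation of the identity}

Let $I$ now be either of the two arcs, and let $k$ denote its size. Put $z=(-1)^ke^{-2\theta u}$, and let $Z(s,\theta)$ be the number of $j$ with $U_j(s)>2\theta u$. We write $X\approx X'$ if $\sup_{s\le S}|X-X'|/S\to0$ in probability, when first $u\to\infty$ and then $S\to\infty$. Probability refers to $W$ and to $\theta$, which we take uniform on $[1,2]$. We write $\lesssim$ for the one-sided statement.

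\emph{Minors.} By (\ref{King}), (\ref{up}) and (\ref{down}),
\begin{equation}\label{minors}
u^{-1}\ln\|\wedge^{k'}Y(s)\|\lesssim s\ell_{k'}/\theta,\qquad
u^{-1}\ln Y_{I'I'}(s)\approx s\ell_{k'}/\theta .
\end{equation}
The second relation holds whenever the minors of size $k'=|I'|$ are positive. Both also hold for each fixed $\theta\in[1/2,3]$. We use (\ref{down}) only at integer $s$. Over a part of $[l,l+1]$, the fundamental matrix and its inverse have norm at most $e^{CuK_l}$, and positive principal minors are at least $e^{-CuK_l}$. Since $\max_{l\le S}K_l=o(S)$, the Cauchy--Binet formula gives uniformity in $s$.

\emph{Counting eigenvalues.} As a function of $z$, the minor $A(z)=Y_{II}(s)$ is entire. Its order is at most $1/2$, by Gronwall's inequality after distributing $z$ equally over the $2M$ steps of the ring. Hadamard's theorem gives
\[
\Psi(\theta):=u^{-1}\ln\frac{A(-z)}{A(0)}=u^{-1}\sum_j\ln\big(1+e^{U_j-2\theta u}\big).
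\]
The minor $A(-z)$ is positive and $u^{-1}\ln A(0)=\sum_{i\in I}W_i(s)$. Hence $\Psi(\theta)\approx s\ell_k/\theta$. Comparing terms, we have for $h>0$
\begin{equation}\label{count}
\begin{aligned}
(2h-u^{-1}\ln2)\,Z(s,\theta)&\le\Psi(\theta-h)-\Psi(\theta),\\
2h\,Z(s,\theta)&\ge\Psi(\theta+h)-\Psi(\theta+2h)-2e^{-2hu}\Psi(\theta).
\end{aligned}
\end{equation}
Letting $h\to0$ last, we obtain
\begin{equation}\label{Z}
Z(s,\theta)\approx\frac{s\ell_k}{2\theta^2}.
\end{equation}

\emph{The oscillating minor.} The product formula also gives $|A(z)|/A(-z)=\prod_j|\tanh(U_j/2-\theta u)|$. Integrating term by term,
\[
\int_1^2\ln\frac{A(-z)}{|A(z)|}\,d\theta\le\frac Cu\sum_j\min(1,e^{U_j-2u})\le C\,\Psi(1).
\]
After division by $u$, this tends to zero at each integer $s$. Since $\|\wedge^kY|I\rangle\|\ge|A(z)|$, interpolation as above yields
\begin{equation}\label{column}
u^{-1}\ln\|\wedge^kY(s)|I\rangle\|\approx s\ell_k/\theta .
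\end{equation}

\emph{Norming constants.} Suppose that $z$ is an eigenvalue at length $s$, and write $\kappa=\ln|y_{i'}(s)/y_i(0)|$ with $i\in I$ and $i'\notin I$. Put $I_-=I\setminus\{i\}$ and $I_+=I\cup\{i'\}$. Then
\begin{equation}\label{kappa}
\frac{\|\wedge^kY|I\rangle\|}{\|\wedge^{k-1}Y\|}\cdot\frac{Y_{I_+I_+}}{\|\wedge^{k+1}Y\|}
\;\le\;e^{\kappa}\;\le\;\frac{\|\wedge^kY\|}{Y_{I_-I_-}} .
\end{equation}
The upper bound is Cramer's rule for the rows $I_-\cup\{i'\}$ and the columns $I$. In the lower bound, the first factor is at most the least singular value of the columns $I$ of $Y$, hence at most $|y(s)|/|y(0)|$. The second factor is at most $|y_{i'}(s)|/|y(s)|$. This is because $y(s)$ vanishes on $I$, so that its other components $y_r(s)$ are proportional to the minors $\pm Y_{I\cup\{r\},I_+}$.

Minors of sizes $k\pm1$ are positive. By (\ref{minors}), (\ref{column}) and (\ref{kappa}), at all jumps of $s\mapsto Z(s,\theta)$,
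\begin{equation}\label{kap}
\kappa/u\approx s\,(\ell_k-\ell_{k-1})/\theta .
\end{equation}
The inequalities (\ref{count}) and (\ref{kappa}) also show that $Z$ and $|\kappa|/u$ are at most $C\sum_{l\le S}K_l$ for $s\le S$, $u\ge1$ and $\theta\in[1,2]$. Thus $Z/S$ and $\kappa/uS$ have bounded moments of all orders, and the limits may be taken inside expectations. For any other bounded range of $z$, the same two inequalities give finite moments at fixed $u$ and $S$, since $\ln\|Y\|\le Ce^{Cu\sup|W|}$.

\emph{Proof of Proposition~\ref{P2}.} Return to $1\le k\le M$ and $I=\{1,\dots,k\}$. Choose $\varphi(U)=\phi(U/2u)$, where $\phi\ge0$ is smooth, nonzero and supported in $[1,2]$. After division by $u^2$, the identity (\ref{KMS}) reads
\[
\beta_k\int\phi'(\theta)\int_0^S\Ex Z^I(s,\theta)\,ds\,d\theta
=2\sum_{I'=I,I^c}\int\phi(\theta)\,\Ex\int_0^S\frac{\kappa^{I'}}{u}\,d_sZ^{I'}(s,\theta)\,d\theta .
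\]
Since $\ell_{2M-k}=\ell_k$, both arcs have the same limit in (\ref{Z}). In (\ref{kap}), the coefficient is $\ell_k-\ell_{k-1}$ for $I$ and $\ell_k-\ell_{k+1}$ for $I^c$. Divide by $S^2$, let $u\to\infty$ and then $S\to\infty$, and integrate by parts on the left. The result is
\[
\beta_k\,\frac{\ell_k}{2}\int\frac{\phi(\theta)}{\theta^3}\,d\theta
=(2\ell_k-\ell_{k-1}-\ell_{k+1})\,\frac{\ell_k}{2}\int\frac{\phi(\theta)}{\theta^3}\,d\theta .
\]
As $\ell_k>0$, Proposition~\ref{P2} follows, and with it Theorem~\ref{main}. \qed

\section{Conclusions}

We have determined the band-center divergence of all $M$ localization lengths of open honeycomb and square strips that run along zigzag chains. The Lyapunov exponents stand asymptotically in the ratio $1:2:\dots:M$. The largest localization length is $\ln(1/|E|)/v$ to leading order at every width. The disorder enters only through the variance of the logarithm of the chain hoppings. For these strips no power law holds asymptotically, and none of the laws (\ref{laws}) gives a scaling collapse that is uniform in energy and width.

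The theorem takes $E\to0$ at fixed $M$ and gives no rate of convergence. It also uses the open edges, because periodic boundary conditions destroy the triangular form of the transfer matrices at $E=0$. It therefore does not contradict the fits of Ref.~\cite{ER} in their range of energies and widths. Whether the bulk localization length crosses over from a power law to the second form in (\ref{laws}) remains unproved.

\end{document}
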